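\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,bm,cite}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

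\title{A CLT for random fields without short-range dependence,
with an application to mixing fields of arbitrary variance growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Khoshnevisan, Nualart, and Pu proved a central limit theorem for stationary
fields on $\Z^d$ under short-range dependence, asymptotic independence, and uniform
integrability. We remove short-range dependence. When sums are normalized by the
standard deviation of the sum over a cube of side $n$, the other two conditions force
the variance of that sum to be $n^m$ times a slowly varying function, where
$m\in\{0,\ldots,d\}$ is an integer. The central limit theorem holds whenever $m\ge1$,
and the scaling limits are white noises on $m$-dimensional faces. It can fail when
$m=0$. As an application, the theorems of Denker and Mori--Yoshihara for strongly
mixing sequences, and of Ibragimov for $\rho$-mixing sequences with $2+\delta$
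moments, are extended to every dimension, with no rate of mixing and no rate of growth
for the variance.
\end{abstract}

\noindent\emph{Keywords.} Asymptotic independence. Regular variation. Edge effects.
Mixing random fields.

\section{Introduction}

Let $\zeta=\{\zeta_k\}_{k\in\Z^d}$ be a strictly stationary, real-valued random field
with $\E\zeta_0=0$ and $0<\E\zeta_0^2<\infty$, and write
\[
 S_n:=\sum_{k\in\{1,\ldots,n\}^d}\zeta_k,\qquad \sigma_n^2:=\Var(S_n).
\]
Chen, Khoshnevisan, Nualart, and Pu \cite{CKNP} showed that $n^{-d/2}S_n$ is
asymptotically normal if sums over separated regions are asymptotically independent,
$n^{-d}S_n^2$ is uniformly integrable, and $\zeta$ is short-range dependent:
\begin{equation}\label{SRD}
 \sum_{k\in\Z^d}|\Cov(\zeta_0,\zeta_k)|<\infty.
\end{equation}
This article has two goals: (1) to replace \eqref{SRD} by a classification of what can
happen in its absence; and (2) to use the classification to prove central limit theorems
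for mixing fields whose variance need not grow like the volume.

\begin{theorem}\label{th:intro}
Suppose that $\sigma_n>0$ for all large $n$, that $\zeta$ is asymptotically independent
$[$Condition {\bf(AI)} of \S\ref{sec:def}$]$, and that $S_n^2/\sigma_n^2$ is uniformly
integrable. Then
\begin{equation}\label{RV}
 \sigma_n^2=n^mL(n)\quad\text{for an integer $m\in\{0,\ldots,d\}$ and a slowly varying $L$.}
\end{equation}
If $m\ge1$, that is, unless $\sigma_n^2$ is itself slowly varying, then
$S_n/\sigma_n\xrightarrow{\rm d}{\rm N}(0,1)$ as $n\to\infty$.
\end{theorem}

Uniform integrability is necessary for the last conclusion. Every value of $m$ occurs,
and the conclusion can fail when $m=0$, even if $\sigma_n\to\infty$; see
Example \ref{ex:log} and Remark \ref{rem:end}. The full result, Theorem \ref{th:CLT},
identifies the joint limits of sums over boxes and has a converse. The next two remarks
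compare it with earlier work.

\begin{remark}
The abstract theorem of \cite{CKNP} is contained in the case $m=d$ when
$\sum_k\Cov(\zeta_0,\zeta_k)>0$; see Remark \ref{rem:CKNP}. When that sum vanishes, their
theorem says only that $n^{-d/2}S_n\to0$. For $d=1$, limit theorems under asymptotic
independence of block sums go back to Jakubowski \cite{Jakubowski}; see also Grin'
\cite{Grin}. For general $d$, Bulinski \cite{Bulinski} proved that uniform integrability
is equivalent to the CLT for positively associated fields whose covariances have slowly
varying partial sums. Those fields also have $m=d$. In Theorem \ref{th:intro} nothing is
assumed about the signs or the sizes of the covariances, and regular variation is part
of the conclusion.
\end{remark}

\begin{remark}
The cases $0<m<d$ have no analogue for sequences. In these cases the fluctuations come
from the boundary of the cube. Such edge effects were found for linear fields by Lahiri
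and Robinson \cite{LR} and Surgailis \cite{Surgailis}; our limits for $d=2$ and $m=1$
already appear in \cite{Surgailis}. They are also visible in orthomartingale-coboundary
decompositions \cite{EG}, and they are familiar for hyperuniform systems. See Adhikari,
Ghosh, and Lebowitz \cite{AGL}, and Jalowy and Stange \cite{JS}, whose CLT for boxes
requires Brillinger mixing together with prescribed behavior of the covariance.
Theorem \ref{th:CLT} shows that, for $m\ge1$, white noises on faces are the only limits
that asymptotic independence and uniform integrability allow.
\end{remark}

The application concerns fields that are strongly mixing or $\rho$-mixing between parallel
coordinate half-spaces. The definitions are in \S\ref{sec:mix}.

\begin{theorem}\label{th:mix}
Let $d\ge1$.
\begin{enumerate}
\item[\rm(i)] Suppose that $\zeta$ is strongly mixing and $\sigma_n\to\infty$. Then
$S_n/\sigma_n\xrightarrow{\rm d}{\rm N}(0,1)$ if and only if $S_n^2/\sigma_n^2$ is
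uniformly integrable. In that case \eqref{RV} holds with $m\ge1$.
\item[\rm(ii)] Suppose that $\zeta$ is $\rho$-mixing and $\sup_n\sigma_n=\infty$. Then
\eqref{RV} holds with $m\ge1$. If also $\E|\zeta_0|^{2+\delta}<\infty$ for some $\delta>0$,
then $S_n/\sigma_n\xrightarrow{\rm d}{\rm N}(0,1)$.
\end{enumerate}
\end{theorem}

For $d=1$, part (i) is due to Denker \cite{Denker} and Mori and Yoshihara \cite{MY}, and
part (ii) to Ibragimov \cite{Ibragimov}; see Bradley \cite{Bradley} for the history and
Matsui \cite{Matsui} for recent work on sequences. For $d\ge2$, the closest theorems known
to us either impose a mixing rate, as in Bolthausen \cite{Bolthausen}, or bound maximal
correlations between interlaced sets, as in Bradley \cite{Bradley92}, Tone \cite{Tone},
and Bradley and Tone \cite{BT}. For a stationary field they give a nondegenerate limit
only when $\sigma_n^2$ is of order $n^d$. Flimmel and Lotz \cite{FL} have recently obtained
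a CLT below the volume scale for smooth linear statistics of decorated lattices, under
a polynomial mixing rate.

Section \ref{S:CLT} contains the proof of Theorem \ref{th:intro}, and Section \ref{S:mix}
that of Theorem \ref{th:mix}.

Our notation is as follows. We write $\|Y\|_p:=(\E|Y|^p)^{1/p}$ and $\Z_+:=\{0,1,\ldots\}$,
and ``fdd'' stands for finite-dimensional distributions. An eventually positive sequence $L$ is
slowly varying if $L(\fl{nt})/L(n)\to1$ for every $t>0$. For $a\in\Z_+^d$, let $S[a]$ be the
sum of $\zeta$ over $\prod_i\{1,\ldots,a_i\}$, an empty sum being zero, and put
\[
 V(a):=\E\big(S[a]^2\big),\qquad M_n:=\max_{a\in\{0,\ldots,n\}^d}\|S[a]\|_2 .
\]
Thus $M_n$ is positive and nondecreasing, and $\sigma_n\le M_n$. Cutting a box into smaller
boxes shows that
\begin{equation}\label{doubling}
 M_{Kn}\le K^dM_n\qquad(K,n\in\N).
\end{equation}
Finally, $\Delta^i_kF(a):=F(a+ke_i)-F(a)$, where $e_i$ is the $i$th coordinate vector.

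\section{A CLT without short-range dependence}\label{S:CLT}

We begin with the definitions and with the full form of Theorem \ref{th:intro}. Three lemmas
follow, and then the proof.

\subsection{Definitions and statement}\label{sec:def}

A \emph{box} is a set $\prod_{i=1}^d(x_i,y_i]\subset\R^d$ with $x_i<y_i$. Let $\sU$ be the
linear span of the indicators of boxes. It is the $d$-fold tensor product of the space $\sU_1$
of step functions obtained when $d=1$. We call $\varphi,\psi\in\sU$ \emph{separated} if, for
some $i$ and some $s<t$, one of them vanishes off $\{x:x_i\le s\}$ and the other vanishes off
$\{x:x_i>t\}$. For $\varphi\in\sU$ put
\[
 Z_n(\varphi):=\sum_{k\in\Z^d}\zeta_k\varphi(k/n),\qquad X_n(\varphi):=Z_n(\varphi)/\sigma_n,
\]
the latter when $\sigma_n>0$. If $Q=\prod_i(x_i,y_i]$, then $Z_n(\one_Q)$ has the law of $S[a]$ with
$a_i=\fl{ny_i}-\fl{nx_i}$. The two hypotheses are those of \cite{CKNP}, with $\sigma_n$ in place
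of $n^{d/2}$ and with fewer pairs of test functions.

\begin{itemize}
\item[\bf(AI)] For all separated $\varphi,\psi\in\sU$,
\[
 \lim_{n\to\infty}\left|\E\e^{\ii X_n(\varphi)+\ii X_n(\psi)}
 -\E\e^{\ii X_n(\varphi)}\,\E\e^{\ii X_n(\psi)}\right|=0 .
\]
\item[\bf(UI)] The family $\{S_n^2/\sigma_n^2:\sigma_n>0\}$ is uniformly integrable.
\end{itemize}

To describe the limits, define for $f,g\in\sU_1$
\[
 \langle f,g\rangle_1:=\int_\R fg,\qquad
 \langle f,g\rangle_0:=\frac12\sum_{x\in\R}\big(f(x+)-f(x)\big)\big(g(x+)-g(x)\big),
\]
and $|f|_*^2:=\langle f,f\rangle_0+\langle f,f\rangle_1$. For $A\subset\{1,\ldots,d\}$, let $\Gamma_A$ be
the bilinear form on $\sU$ given by
\[
 \Gamma_A\Big(\bigotimes_if_i\,,\bigotimes_ig_i\Big)
 :=\prod_{i\in A}\langle f_i,g_i\rangle_1\prod_{i\notin A}\langle f_i,g_i\rangle_0 .
\]
This form is positive semidefinite and vanishes on separated pairs. If $Q$ has side lengths
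$t_1,\ldots,t_d$, then $\Gamma_A(\one_Q,\one_Q)=\prod_{i\in A}t_i$.

\begin{definition}
A \emph{face noise of order $m$} is a centered Gaussian process on $\sU$ with covariance
\begin{equation}\label{Gamma}
 \Gamma=\sum_{|A|=m}c_A\Gamma_A,\qquad\text{where } c_A\ge0\text{ and }\sum_{|A|=m}c_A=1 .
\end{equation}
\end{definition}

At $\one_Q$, such a process is a signed sum of independent white noises carried by the
$m$-dimensional faces of $Q$. The only face noise of order $d$ is white noise on $\R^d$.

\begin{theorem}\label{th:CLT}
Suppose that $\sigma_n>0$ for all large $n$.
\begin{enumerate}
\item[\rm(i)] Conditions {\bf(AI)} and {\bf(UI)} imply \eqref{RV}.
\item[\rm(ii)] Let $m\in\{1,\ldots,d\}$. Then {\bf(AI)}, {\bf(UI)}, and \eqref{RV} with this $m$
all hold if and only if every subsequence of $\{X_n\}$ has a further subsequence whose fdd
converge to those of a face noise of order $m$.
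\end{enumerate}
\end{theorem}

Every face noise has variance one at $\one_{(0,1]^d}$, so Theorem \ref{th:intro} follows.
When $m=d$ the limit is unique, and the whole sequence $X_n$ converges to white noise.

\begin{remark}\label{rem:CKNP}
Assume \eqref{SRD} and put $\sigma^2:=\sum_k\Cov(\zeta_0,\zeta_k)$. By dominated convergence,
$n^{-d/2}\|Z_n(\varphi)\|_2\to\sigma\|\varphi\|_{L^2(\R^d)}$ for every piecewise-continuous $\varphi$
of compact support \cite[Lemma 2.5]{CKNP}. If $\sigma>0$, the hypotheses of
\cite[Theorem 2.2]{CKNP} therefore give {\bf(AI)}, {\bf(UI)}, and $m=d$. That theorem then follows
from Theorem \ref{th:CLT} and the density of $\sU$ in $L^2(\R^d)$. For a simple field that satisfies
{\bf(AI)} and {\bf(UI)} but not \eqref{SRD}, take the Gaussian field with covariance
$(1+|k|^2)^{-d/2}$. Here $\sigma_n^2$ is of order $n^d\log n$, while
$\Cov(Z_n(\varphi),Z_n(\psi))=O(n^d)$ for separated $\varphi$ and $\psi$.
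\end{remark}

\begin{example}\label{ex:log}
Conditions {\bf(AI)} and {\bf(UI)}, together with $\sigma_n\to\infty$, do not imply the CLT in any
dimension. Let $\xi_1,\xi_2,\ldots$ be independent, with $\xi_j=\pm\sqrt j$ with probability $1/(2j)$
each, and $\xi_j=0$ otherwise. Build independent stationary fields $Y^j$ as follows: partition
$\Z^d$ by a uniformly shifted grid of cubes of side $2^j$, and let $Y^j$ equal an independent copy
of $\xi_j$ on each cube. Put
\[
 \zeta_k:=\sum_{j\ge1}\ \sum_{v\in\{0,1\}^d}(-1)^{v_1+\cdots+v_d}\,Y^j_{k-v}.
\]
The $j$th term contributes to $S[a]$ an alternating sum of $Y^j$ over $2^d$ corners. Since
$\Cov(Y^j_0,Y^j_k)=\prod_i(1-2^{-j}|k_i|)_+$, this contribution has variance
$2^d\prod_i\min(1,2^{-j}a_i)$. Hence the series converges in $L^2$, and $\sigma_n^2=2^d\log_2n+O(1)$.

Let $J:=\fl{\log_2n-\sqrt{\log_2n}}$ and fix $\varphi\in\sU$. The terms with $j>J$ contribute
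$O(\sqrt{\log n})$ to $\Var Z_n(\varphi)$. Since $2^J=o(n)$, for large $n$ distinct corners lie in
distinct cubes of each of the first $J$ grids. So, up to an error that vanishes in $L^2$,
$X_n(\varphi)$ is a fixed linear combination of independent copies of $J^{-1/2}(\xi_1+\cdots+\xi_J)$,
one for each corner of the boxes that make up $\varphi$. This gives {\bf(AI)}. These copies have bounded
sixth moments, which gives {\bf(UI)}. Their fourth cumulant is $J^{-2}\sum_{j\le J}(j-3)\to1/2$.
Every weak limit of $S_n/\sigma_n$ therefore has fourth cumulant $2^{-d-1}$, and is not normal.
\end{example}

\subsection{Cubes, boxes, and second differences}

Condition {\bf(UI)} involves only cubes. The first two lemmas show that cubes control all boxes,
for every stationary field. The third will identify the limiting variances.

For $0\le k\le n$ and $x\in\R/\Z$, define
\[
 h_{n,k}(x):=\Big(1-\big(1-\tfrac1n\big)\e^{2\pi\ii x}\Big)\sum_{j=0}^{k-1}\e^{2\pi\ii jx},
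 \qquad\text{and put}\qquad
 \mu_n(x_1,\ldots,x_d):=\frac1n\sum_{k=1}^n\prod_{i=1}^d|h_{n,k}(x_i)|^2 .
\]

\begin{lemma}\label{lem:filter}
There is $c_0=c_0(d)\in(0,1]$ such that $\mu_n\ge c_0$ on $(\R/\Z)^d$ for every $n\in\N$.
\end{lemma}

\begin{proof}
The first factor of $h_{n,k}(x)$ has modulus at least $1/n$, and hence, by the triangle inequality,
at least $\frac12|1-\e^{2\pi\ii x}|$. Therefore
\begin{equation}\label{hlower}
 |h_{n,k}(x)|\ge\max\bigg\{\frac12\big|1-\e^{2\pi\ii kx}\big|\,,\
 \frac1n\Big|\sum_{j=0}^{k-1}\e^{2\pi\ii jx}\Big|\bigg\}.
\end{equation}
Suppose that $\mu_n(x)\to0$ along some sequence of pairs $(n,x)$. The term $k=1$ gives
$\mu_n\ge n^{-1-2d}$, so $n\to\infty$. After passing to a subsequence, we may assume that
$n\,{\rm dist}(lx_i,\Z)$ converges in $[0,\infty]$ for every $l\in\N$ and every $i$. Along a further
subsequence there is then one $q\in\N$ such that each coordinate $i$ is of one of two types:
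\begin{enumerate}
\item[(a)] $n\,{\rm dist}(lx_i,\Z)\to\infty$ for every $l\in\N$;
\item[(b)] $x_i=u_i/q+(y_i+o(1))/n$ mod $1$, with fixed $u_i\in\{0,\ldots,q-1\}$ and $y_i\in\R$.
\end{enumerate}
Choose $k$ uniformly from the integers in $[1,n]$ that are congruent to $1$ mod $q$. There are at
least $n/q$ of them, and $k/n$ converges in law to a uniform variable $U$ on $[0,1]$.

In case (a), summing a geometric series gives $\E\e^{2\pi\ii lkx_i}\to0$ for every integer $l\neq0$.
So $kx_i$ is asymptotically uniform mod $1$. In case (b), $kx_i$ converges in law to $u_i/q+Uy_i$
mod $1$, which has no atom at $0$ unless $u_i=y_i=0$. If $u_i=y_i=0$, then the second bound in
\eqref{hlower} is eventually at least $k/(2n)$. In all cases, \eqref{hlower} provides an
$\varepsilon>0$ such that eventually $\P\{\min_i|h_{n,k}(x_i)|\ge\varepsilon\}\ge1/2$. Thus
$\mu_n(x)\ge\varepsilon^{2d}/(2q)$, a contradiction.
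\end{proof}

Call a family of random variables \emph{square-UI} if their squares are uniformly integrable.
Equivalently, $\tau_R(Y):=\|(|Y|-R)_+\|_2\to0$ as $R\to\infty$, uniformly over the family. Because
$\tau_R(Y)$ is the $L^2$-distance from $Y$ to the variables bounded by $R$, we have
\begin{equation}\label{tau}
 \tau_R\Big(Y+\sum_l\alpha_lY_l\Big)\le\|Y\|_2+w\max_l\tau_{R/w}(Y_l)
 \qquad\text{whenever }\sum_l|\alpha_l|\le w .
\end{equation}
We refer to $\sum_l|\alpha_l|$ as the \emph{weight} of a linear combination.

\begin{lemma}\label{lem:cubes}
With $C_0:=9^d/c_0$,
\begin{equation}\label{cubes}
 M_n^2\le\frac{C_0}n\sum_{k=1}^n\sigma_k^2\qquad\text{for all $n\in\N$}.
\end{equation}
Moreover, {\bf(UI)} implies that $\{S[a]/M_n:\ n\in\N,\ a\in\{0,\ldots,n\}^d\}$ is square-UI.
\end{lemma}

\begin{proof}
Let $T^j$, $j\in\Z^d$, be the unitary shifts $\zeta_k\mapsto\zeta_{k+j}$ on the closed linear span of
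$\zeta$. For a trigonometric polynomial $f(x)=\sum_jf_j\e^{2\pi\ii j\cdot x}$ with real coefficients, write
$f(T):=\sum_jf_jT^j$ and $[f]:=\sum_j|f_j|$. Then $[fg]\le[f][g]$. Fix $n$, and put
\[
 \eta:=\sum_{j\in\Z_+^d}\big(1-\tfrac1n\big)^{j_1+\cdots+j_d}\zeta_j,\qquad
 h_a(x):=\prod_{i=1}^dh_{n,a_i}(x_i)\quad\text{for }a\in\{0,\ldots,n\}^d .
\]
The first factors of the $h_{n,a_i}$ undo the geometric weights in $\eta$. So $h_a(T)\eta$ is the sum
of $\zeta$ over $\prod_i\{0,\ldots,a_i-1\}$, and has the law of $S[a]$. Expanding $h_{n,k}$ shows that
$[h_{n,k}]\le3$. Hence $[h_a]\le3^d$ and $M_n\le3^d\|\eta\|_2$. If $\nu$ is the spectral measure of
$\{T^j\eta\}$, then Lemma \ref{lem:filter} gives
\[
 c_0\|\eta\|_2^2\le\int\mu_n\,\d\nu=\frac1n\sum_{k=1}^n\sigma_k^2\le M_n^2 .
\]
This proves \eqref{cubes}.

Next let $b:=1-9^{-d}\mu_n$, so that $0\le b\le1-1/C_0$ and $[b]\le2$. Write $\bm k:=(k,\ldots,k)$.
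For every $N\in\N$,
\[
 h_a=h_ab^N+\frac{1}{9^dn}\sum_{k=1}^nh_a\,(1+b+\cdots+b^{N-1})\,\overline{h_{\bm k}}\;h_{\bm k}.
\]
Evaluate both sides at $T$ and apply them to $\eta$. The first term on the right has $L^2$-norm at most
$3^d(1-1/C_0)^N\|\eta\|_2$. The second is a linear combination, of weight at most $2^N$, of sums of
$\zeta$ over cubes of side at most $n$. Since $\sigma_k\le M_n$ for $k\le n$, \eqref{tau} yields
\[
 \tau_R\big(S[a]/M_n\big)\le C_0^{1/2}(1-1/C_0)^N+2^N\sup_{k:\,\sigma_k>0}\tau_{R/2^N}(S_k/\sigma_k).
\]
The bound does not depend on $n$ or $a$. Let $R\to\infty$ and then $N\to\infty$.
\end{proof}

In the next lemma, $n$ runs through an infinite subset of $\N$.

\begin{lemma}\label{lem:affine}
Let $F_n:\Z_+^d\to[0,\infty)$ satisfy $\sup_n\max_{a\in\{0,\ldots,Kn\}^d}F_n(a)<\infty$ for every $K\in\N$.
Let $\sB$ be a family of $\Z_+$-valued sequences $b=(b_n)$ for which $\bar b:=\lim b_n/n$ exists and is
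finite, and suppose that $(\fl{nt})\in\sB$ for every $t>0$. Assume that
\begin{equation}\label{second}
 \lim_{n\to\infty}\frac1{n^2}\sum_{k,l=1}^{Kn}\big|\Delta^i_k\Delta^i_lF_n(b_n)\big|=0
 \qquad\text{for all $b\in\sB^d$, $1\le i\le d$, and $K\in\N$}.
\end{equation}
Then there are a subsequence and a polynomial
\begin{equation}\label{P}
 P(t_1,\ldots,t_d)=\sum_{A\subset\{1,\ldots,d\}}c_A\prod_{i\in A}t_i,\qquad c_A\ge0,
\end{equation}
such that $F_n(b_n)\to P(\bar b)$ along that subsequence for every $b\in\sB^d$.
\end{lemma}

\begin{proof}
First let $d=1$. We claim that, along the full sequence,
\begin{equation}\label{interp}
 F_n(b_n)-(2-\bar b)F_n(n)-(\bar b-1)F_n(2n)\to0\qquad\text{for every $b\in\sB$}.
\end{equation}
The functions $U_n(t):=\int_0^tF_n(\fl{nx})\,\d x$ are uniformly Lipschitz on bounded intervals. By the
Arzel\`a--Ascoli theorem, it suffices to prove \eqref{interp} along subsequences for which $U_n\to U$
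locally uniformly. Fix $r,s>0$. By \eqref{second}, the average of
$\Delta_{\fl{nx}}\Delta_{\fl{ny}}F_n(b_n)$ over $(x,y)\in[0,r]\times[0,s]$ tends to zero. Writing out its
four terms, we find that $F_n(b_n)\to u(\bar b)$, where
\[
 u(t):=\frac{U(t+r)-U(t)}r+\frac{U(t+s)-U(t)}s-\frac1{rs}\int_0^r\big(U(t+x+s)-U(t+x)\big)\,\d x .
\]
The function $u$ is continuous on $[0,\infty)$. Taking $b_n=\fl{nt}$ shows that $u$ does not depend on
$(r,s)$ and, by bounded convergence, that $U'=u$. The last display now reads
\[
 \int_0^r\!\!\int_0^s\big(u(t+x+y)-u(t+x)-u(t+y)+u(t)\big)\,\d y\,\d x=0\qquad\text{for all }r,s>0.
\]
The integrand therefore vanishes, and so the continuous function $u$ is affine. This proves \eqref{interp}.

For general $d$, apply \eqref{interp} in each coordinate in turn, with the other coordinates given by members
of $\sB$. Up to $o(1)$, $F_n(b_n)$ is then the value at $\bar b$ of the multi-affine polynomial that equals
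$F_n(nv)$ at each $v\in\{1,2\}^d$. Choose a subsequence along which these $2^d$ values converge, and let $P$
be the limiting polynomial. It is nonnegative on $(0,\infty)^d$. Divide it by $\prod_{i\in A}t_i$, let
$t_i\to0$ for $i\notin A$, and then let $t_i\to\infty$ for $i\in A$, to see that $c_A\ge0$.
\end{proof}

For $P$ as in \eqref{P} we write $\widehat P(t):=P(t,\ldots,t)$.

To verify \eqref{second} we will use the following identity. Place three lattice boxes end to end in direction $i$, with
lengths $k,a_i,l$ in that direction and length $a_j$ in each direction $j\ne i$. Let $Y_1,Y_2,Y_3$ be the
sums of $\zeta$ over them. If $G(a)=\E\Psi(S[a])$, then stationarity gives
\begin{equation}\label{three}
 \Delta^i_k\Delta^i_lG(a)=\E\big[\Psi(Y_1+Y_2+Y_3)-\Psi(Y_1+Y_2)-\Psi(Y_2+Y_3)+\Psi(Y_2)\big].
\end{equation}
In particular, $\Delta^i_k\Delta^i_lV(a)=2\Cov(Y_1,Y_3)$.

\subsection{Proof of Theorem \ref{th:CLT}}

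The main step is a statement about second moments. Its hypothesis is restricted to those $n$ for which
$\sigma_n$ is comparable to $M_n$, because at the outset we do not know that $X_n$ is tight for other $n$.

\begin{proposition}\label{pr:var}
Suppose that, for all separated $\varphi,\psi\in\sU$ and all $c>0$,
\begin{equation}\label{AU}
 M_n^{-2}\Cov\big(Z_n(\varphi),Z_n(\psi)\big)\to0\qquad\text{as $n\to\infty$ through }\{n:\sigma_n\ge cM_n\}.
\end{equation}
Then $\liminf_{n\to\infty}\sigma_n/M_n>0$, and \eqref{RV} holds. Moreover, every subsequence of $\N$ has a
further subsequence along which, for some $\Gamma$ of the form \eqref{Gamma} with the $m$ of \eqref{RV},
\begin{equation}\label{covconv}
 \Cov\big(X_n(\varphi),X_n(\psi)\big)\to\Gamma(\varphi,\psi)\qquad\text{for all }\varphi,\psi\in\sU .
\end{equation}
\end{proposition}

We postpone the proof of the proposition and derive the theorem from it. The argument is a version of
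Bernstein's blocking method. When $m<d$, a sharp cut between two blocks creates new boundary whose variance
is not negligible. We therefore taper each block by many small steps.

\begin{proof}[Proof of Theorem \ref{th:CLT}]
Assume {\bf(AI)} and {\bf(UI)}. By Lemma \ref{lem:cubes}, \eqref{doubling}, and \eqref{tau}, the family
$\{X_n(\varphi):\sigma_n\ge cM_n\}$ is square-UI for each $\varphi\in\sU$ and $c>0$. If $\varphi$ and $\psi$
are separated, then {\bf(AI)}, applied to their multiples, shows that every weak limit point of
$(X_n(\varphi),X_n(\psi))$ has independent coordinates. So their covariance tends to zero along this set of $n$,
and \eqref{AU} holds. Proposition \ref{pr:var} now proves (i).

Suppose in addition that $m\ge1$, and work along a subsequence that satisfies \eqref{covconv}. Write
$\Gamma(\varphi):=\Gamma(\varphi,\varphi)$. By linearity, fdd convergence follows once we show that
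\begin{equation}\label{goal}
 \E\e^{\ii X_n(\varphi)}\to\e^{-\Gamma(\varphi)/2}\qquad\text{for every }\varphi\in\sU .
\end{equation}
Write $\varphi=\sum_l\alpha_l\one_{Q_l}$, with weight $w$, and let $\mathcal E\subset\R$ be the finite set of
endpoints of the sides of the $Q_l$. Fix $\varepsilon\in(0,1)$. Below, $C$ denotes constants that do not
depend on $\varepsilon$.

Cover $\mathcal E$ by consecutive intervals $I_j=(s_j,s_j+\varepsilon]$, $1\le j\le J$, where
$J\le C/\varepsilon$ and no endpoint lies in $\mathcal E$. For an integer $R>2/\varepsilon$ and
$\bm j\in\{1,\ldots,J\}^d$, put
\[
 \chi_j:=\frac1R\sum_{r=1}^R\one_{(s_j+r/R^2,\ s_j+\varepsilon-r/R^2]},\qquad
 \varphi_{\bm j}:=\varphi\cdot(\chi_{j_1}\otimes\cdots\otimes\chi_{j_d}).
\]
Let $f$ be the indicator of a side of one of the $Q_l$. For large $R$ we have $\sum_j\chi_j=1$ near $\mathcal E$.
Then $f-f\sum_j\chi_j$ takes values in $[0,1]$, vanishes off a set of measure $2J/R$, and has at most $2JR$
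jumps, each of size $1/R$. Thus $|f-f\sum_j\chi_j|_*^2\le3J/R$, and consequently
$\Gamma(\varphi-\sum_{\bm j}\varphi_{\bm j})\to0$ as $R\to\infty$.

Let $\mathcal A$ be the set of those $\bm j$ for which $I_{j_i}$ meets $\mathcal E$ for at least $d-m$ values
of $i$. Then $|\mathcal A|\le C\varepsilon^{-m}$. Suppose that $\bm j\notin\mathcal A$ and $|A|=m$. There is
$i\notin A$ such that $I_{j_i}$ misses $\mathcal E$. For this $i$, the function $f\chi_{j_i}$ is $0$ or $\chi_{j_i}$, and
$\langle\chi_{j_i},\chi_{j_i}\rangle_0=1/R$. Since $|f\chi_j|_*^2\le2$ for all $j$, it follows that
$\Gamma(\varphi_{\bm j})\to0$ as $R\to\infty$. We may therefore fix $R$ so that
\begin{equation}\label{approx}
 \psi:=\sum_{\bm j\in\mathcal A}\varphi_{\bm j}\qquad\text{satisfies}\qquad\Gamma(\varphi-\psi)\le\varepsilon .
\end{equation}
Any two or more of the $\varphi_{\bm j}$ can be split into two nonempty groups whose sums are separated.
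Induction on {\bf(AI)}, as in \cite[Lemma 2.7]{CKNP}, gives the first of the relations
\begin{equation}\label{factor}
 \E\e^{\ii X_n(\psi)}-\prod_{\bm j\in\mathcal A}\E\e^{\ii X_n(\varphi_{\bm j})}\to0,\qquad
 \sum_{\bm j\in\mathcal A}\Var X_n(\varphi_{\bm j})\to\sum_{\bm j\in\mathcal A}\Gamma(\varphi_{\bm j})=\Gamma(\psi),
\end{equation}
and the second follows from \eqref{covconv}.

Let $\mathscr Y$ consist of all variables $M_k^{-1}Y'$, where $k\in\N$ and $Y'$ is a linear combination, of weight at
most $w$, of sums of $\zeta$ over lattice boxes with sides at most $k$. This family does not depend on
$\varepsilon$ or $R$. Its members are centered, and it is square-UI by Lemma \ref{lem:cubes} and \eqref{tau}.
By Taylor's formula,
\[
 \big|\E\e^{\ii\theta Y}-\e^{-\theta^2\E(Y^2)/2}\big|\le\theta^2\omega(\theta)\qquad(\theta>0,\ Y\in\mathscr Y),
\]
where $\omega(\theta):=\sup_{Y\in\mathscr Y}\{\E[Y^2\min(1,\theta|Y|)]+\theta^2\|Y\|_2^4\}$ decreases to $0$ as
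$\theta\downarrow0$.

Each $\varphi_{\bm j}$ is a combination, of weight at most $w$, of indicators of boxes with sides less than
$\varepsilon$. Hence, for large $n$, $X_n(\varphi_{\bm j})\in\theta_n\mathscr Y$ with
$\theta_n:=M_{\fl{\varepsilon n}}/\sigma_n$. By Proposition \ref{pr:var}, $\limsup_n\theta_n^2\le C\varepsilon^m$.
Compare the product in \eqref{factor} with the Gaussian product, one factor at a time, to obtain
\[
 \limsup_{n\to\infty}\big|\E\e^{\ii X_n(\psi)}-\e^{-\Gamma(\psi)/2}\big|
 \le|\mathcal A|\limsup_{n\to\infty}\theta_n^2\,\omega(\theta_n)\le C\omega(C\varepsilon^{m/2}).
\]
The right side tends to zero with $\varepsilon$ because $m\ge1$. By \eqref{covconv} and \eqref{approx}, both
$\lim_n\|X_n(\varphi)-X_n(\psi)\|_2$ and $|\Gamma(\varphi)^{1/2}-\Gamma(\psi)^{1/2}|$ are at most
$\sqrt\varepsilon$. This proves \eqref{goal}.

Conversely, suppose that the subsequential convergence in (ii) holds. The values of a face noise at separated
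functions are independent, so {\bf(AI)} holds. Also $S_n/\sigma_n\xrightarrow{\rm d}{\rm N}(0,1)$, with convergence of
second moments, so {\bf(UI)} holds. By (i), \eqref{RV} holds with some exponent $m'$. Then $S_{2n}/\sigma_n$ converges in law
to ${\rm N}(0,2^{m'})$. But this variable is $X_n(\one_{(0,2]^d})$, whose limit is ${\rm N}(0,2^m)$. Hence $m'=m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:var}]
There are four steps.

\medskip\noindent{\bf Step 1.}
\emph{Every sequence $n\to\infty$ along which $\sigma_n/M_n$ is bounded away from zero has a subsequence along which,
for some $P$ of the form \eqref{P} and every box $Q$ with side lengths $t_1,\ldots,t_d$,}
\begin{equation}\label{profile}
 M_n^{-2}\Var Z_n(\one_Q)\to P(t_1,\ldots,t_d).
\end{equation}

We apply Lemma \ref{lem:affine} with $F_n:=V/M_n^2$ and $\sB:=\{(\fl{ny}-\fl{nx}):x<y\}$. The boundedness
hypothesis is \eqref{doubling}. We check \eqref{second} for $i=1$, the other directions being the same. Let
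$b\in\sB^d$ correspond to the box $(x,y]\times Q'$. By \eqref{three},
\[
 \frac1{n^2}\sum_{k,l=1}^{Kn}\big|\Delta^1_k\Delta^1_lF_n(b_n)\big|
 \le2\int_{x-K-1}^x\int_y^{y+K+1}
 \frac{\big|\Cov\big(Z_n(\one_{(s,x]\times Q'}),Z_n(\one_{(y,t]\times Q'})\big)\big|}{M_n^2}\,\d t\,\d s .
\]
The integrand is uniformly bounded by \eqref{doubling}, and tends to zero pointwise by \eqref{AU}. So
\eqref{second} holds.

\medskip\noindent{\bf Step 2.} \emph{$\liminf_{n\to\infty}\sigma_n/M_n>0$.}

By \eqref{cubes}, at least $n/(2C_0)$ of the integers $k\le n$ satisfy
$\sigma_k^2\ge M_n^2/(2C_0)\ge M_k^2/(2C_0)$. So $\sigma_n/M_n$ has a positive limit point. Let $\ell$ be any such
point, and apply Step 1 to a sequence that attains it. Then $\widehat P(1)=\ell^2$ and
\begin{equation}\label{L1}
 \sigma^2_{\fl{nt}}/M_n^2\to\widehat P(t)\qquad\text{boundedly on $(0,1]$, and so in $L^1(0,1)$}.
\end{equation}
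Passing to the limit in \eqref{cubes} gives $1\le C_0\int_0^1\widehat P\le C_0\ell^2$. Hence
\begin{equation}\label{gap}
 \text{$\sigma_n/M_n$ has no limit point in $(0,C_0^{-1/2})$.}
\end{equation}

Put $\varepsilon:=2^{-d-1}/C_0$. By \eqref{gap} there is $n_0$ such that
$\sigma_n/M_n\notin(\varepsilon,\frac12C_0^{-1/2}]$ for $n\ge n_0$. Suppose that $\sigma_q\le\varepsilon M_q$ for some
$q\ge n_0$. The sums of $\zeta$ over the cubes $qj+\{1,\ldots,q\}^d$, $j\in\Z^d$, form a stationary field.
Applied to that field, \eqref{doubling} and \eqref{cubes} (which are trivial for the zero field) give
\[
 \sigma_{(k+1)q}\le2^dC_0^{1/2}\max_{1\le j\le k}\sigma_{jq}\qquad(k\in\N).
\]
If $\sigma_{jq}\le\varepsilon M_{jq}$ for all $j\le k$, then the right side is at most $\frac12C_0^{-1/2}M_{(k+1)q}$.
The choice of $n_0$ then forces $\sigma_{(k+1)q}\le\varepsilon M_{(k+1)q}$. By induction
$\sigma_{kq}\le\varepsilon M_{kq}$ for all $k$, and \eqref{gap} implies that $\sigma_{kq}/M_{kq}\to0$.

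So the left side of \eqref{L1} tends to zero uniformly on $\{t\in[\frac12,1]:q\text{ divides }\fl{nt}\}$.
The measure of this set tends to $1/(2q)$, and $\widehat P\ge\widehat P(\frac12)>0$ on it. This contradicts \eqref{L1}.
Therefore $\sigma_q>\varepsilon M_q$ for all $q\ge n_0$.

\medskip\noindent{\bf Step 3.} \emph{Relation \eqref{RV} holds.}

By Steps 1 and 2, every sequence $n\to\infty$ has a subsequence along which \eqref{profile} holds with $\sigma_n$
in place of $M_n$. We call the resulting $P$ a \emph{profile}. It satisfies $\widehat P(1)=1$. Since
$\widehat P$ has nonnegative coefficients, $s\mapsto\log\widehat P(\e^s)$ is strictly convex unless $\widehat P$ is a
monomial. Hence
\begin{equation}\label{mono}
 \text{$t\mapsto\widehat P(2t)/\widehat P(t)$ is strictly increasing, unless $\widehat P(t)=t^k$ for some
 $k\in\{0,\ldots,d\}$.}
\end{equation}

Suppose that two sequences $n$ and $n'$ have profiles $P$ and $P_1$, and that $n'/n\to s\in[2,4]$. By Step 2 and
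\eqref{doubling}, we may assume that $\sigma_{n'}^2/\sigma_n^2\to\gamma\in(0,\infty)$. Compute the limit of
$(n\sigma_n^2)^{-1}\sum_{k\le n't}\sigma_k^2$ from each of the two profiles, by bounded convergence. This gives
$\int_0^{st}\widehat P=\gamma s\int_0^t\widehat P_1$ for all $t>0$. Differentiating, and using $\widehat P_1(1)=1$,
we obtain
\begin{equation}\label{rescale}
 \widehat P_1(t)=\widehat P(st)/\widehat P(s).
\end{equation}

Let $r(n):=\sigma_{2n}^2/\sigma_n^2$. Its limit points lie in $[1,2^d]$. Take $\lambda<\limsup_nr(n)$, not an integer power of $2$.
We claim that, for all large $n$,
\[
 r(n)\ge\lambda\quad\Longrightarrow\quad r(n')\ge\lambda\ \text{ for every integer }n'\in[2n,4n].
\]
Otherwise \eqref{rescale} produces a profile $P$ and $s\in[2,4]$ with
$\widehat P(2)/\widehat P(1)\ge\lambda\ge\widehat P(2s)/\widehat P(s)$. By \eqref{mono}, $\lambda$ would then be a power of
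$2$. This proves the claim. Iterating it from one large $n$ with $r(n)\ge\lambda$ shows that $\liminf_nr(n)\ge\lambda$.

It follows that $r(n)$ converges, say to $r_\infty$. Every profile satisfies
$\widehat P(2)=\widehat P(4)/\widehat P(2)=r_\infty$. By \eqref{mono}, $\widehat P(t)=t^m$, where the integer
$m=\log_2r_\infty$ is the same for all profiles. Thus $\sigma^2_{\fl{nt}}/\sigma_n^2\to t^m$ for every $t>0$, which is
\eqref{RV}.

\medskip\noindent{\bf Step 4.} \emph{Relation \eqref{covconv} holds along every sequence that has a profile.}

By Step 3, the coefficients $c_A$ of the profile vanish unless $|A|=m$, and they sum to one. Let $\Gamma$ be the
form \eqref{Gamma} with these coefficients. For each pair $(\varphi,\psi)$, the left side of \eqref{covconv} is bounded
in $n$. By Tychonoff's theorem, it is enough to show that every cluster point $B$ of these covariance functions, in the
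topology of pointwise convergence, equals $\Gamma$. Such a $B$ is a symmetric, positive semidefinite bilinear form. It
vanishes on separated pairs, and $B(\one_Q,\one_Q)=\Gamma(\one_Q,\one_Q)$ for every box $Q$.

A quadratic form on $\sU_1$ is determined by its values on indicators of intervals. Indeed, any $f\in\sU_1$ is a combination
of functions $\one_{(x_0,x]}$ with a common $x_0$; the difference of two of these is, up to sign, again such an
indicator; and we may polarize. Applying this in each coordinate in turn gives
\begin{equation}\label{diag}
 B\Big(\bigotimes_if_i\,,\bigotimes_if_i\Big)=\Gamma\Big(\bigotimes_if_i\,,\bigotimes_if_i\Big)\le\prod_i|f_i|_*^2 .
\end{equation}

It remains to prove that $B(\bigotimes_jf_j,\bigotimes_jg_j)$ is unchanged when $f_i$ and $g_i$ are exchanged for a single
$i$. Since $\Gamma$ has this symmetry too, polarizing \eqref{diag} one coordinate at a time will then give $B=\Gamma$.

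Freeze the other factors and call the resulting bilinear form $\beta(f_i,g_i)$. It vanishes on separated pairs. By
\eqref{diag} and the Cauchy--Schwarz inequality, $|\beta(f,g)|\le C|f|_*|g|_*$. Two step functions are combinations of the
intervals of one partition, so it suffices to prove that $\beta(\one_I,\one_{I'})=\beta(\one_{I'},\one_I)$ for adjacent
intervals $I=(x,y]$ and $I'=(y,z]$. For a large integer $R$, put
\[
 f:=\frac1R\sum_{r=1}^R\one_{(y-r/R^2,\,y]},\qquad g:=\frac1R\sum_{r=1}^R\one_{(y,\,y+r/R^2]}.
\]
Then $\one_I-f$ is separated from $\one_{I'}$, and $\one_{I'}-g$ is separated from $f$. Hence
\[
 \beta(\one_I,\one_{I'})-\beta(\one_{I'},\one_I)=\beta(f,g)-\beta(g,f)=\beta(f,f+g)-\beta(f+g,f).
\]
Since $|f|_*^2\le2$ and $|f+g|_*^2\le3/R$, the right side tends to zero as $R\to\infty$.
\end{proof}

\section{CLT for mixing random fields}\label{S:mix}

Mixing gives {\bf(AI)} at once. To prove Theorem \ref{th:mix}, we have to exclude $m=0$ and, in the
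$\rho$-mixing case, to verify {\bf(UI)}.

\subsection{Mixing coefficients}\label{sec:mix}

For $r\in\N$, let $\mathcal F^i_-:=\sigma(\zeta_k:k_i\le0)$ and $\mathcal F^i_r:=\sigma(\zeta_k:k_i\ge r)$, and define
\begin{align*}
 \alpha(r)&:=\max_{1\le i\le d}\ \sup\big\{|\P(D\cap D')-\P(D)\P(D')|:\ D\in\mathcal F^i_-,\ D'\in\mathcal F^i_r\big\},\\
 \rho(r)&:=\max_{1\le i\le d}\ \sup\big\{|{\rm Corr}(Y,Y')|:\ Y\in L^2(\mathcal F^i_-),\ Y'\in L^2(\mathcal F^i_r)\big\}.
\end{align*}
The field is \emph{strongly mixing} if $\alpha(r)\to0$, as in \cite{BT}, and \emph{$\rho$-mixing} if $\rho(r)\to0$.
Clearly $\alpha\le\rho$. We use the classical inequality
\begin{equation}\label{alpha}
 |\Cov(Y,Y')|\le4\alpha(r)\|Y\|_\infty\|Y'\|_\infty
\end{equation}
for real $Y\in L^\infty(\mathcal F^i_-)$ and $Y'\in L^\infty(\mathcal F^i_r)$; see \cite[Vol.\ 1, Chapter 1]{Bradley}.
Applied to sines and cosines, it shows that strong mixing implies {\bf(AI)} when $\sigma_n$ is eventually positive.

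In this section, Lemma \ref{lem:affine} is used with the family $\sB_\infty$ of all sequences $b_n\to\infty$ in $\Z_+$
for which $b_n/n$ has a finite limit.

\subsection{The growth of the variance}

\begin{lemma}\label{lem:growth}
Suppose either that $\zeta$ is strongly mixing, $\sigma_n\to\infty$, and {\bf(UI)} holds; or that $\zeta$ is
$\rho$-mixing and $\sup_n\sigma_n=\infty$. Then the conclusions of Proposition \ref{pr:var} hold, and $m\ge1$.
\end{lemma}

\begin{proof}
Let $\gamma(r)$ be the supremum of $|\Cov(Y,Y')|/M_n^2$ over all $n$ and all sums $Y,Y'$ of $\zeta$ over two lattice boxes that
have sides at most $n$ and are at distance at least $r$ in some coordinate. In the second case, $\gamma\le\rho$. In the
first case, truncate $Y/M_n$ and $Y'/M_n$ at $\pm R$ and use \eqref{alpha} to get
\[
 \gamma(r)\le4R^2\alpha(r)+2\sup_{n}\max_{a\in\{0,\ldots,n\}^d}\tau_R\big(S[a]/M_n\big).
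\]
By Lemma \ref{lem:cubes}, the last term is small for large $R$. So $\gamma(r)\to0$ in both cases. Together with
\eqref{doubling}, this implies \eqref{AU}, and Proposition \ref{pr:var} applies. In particular $\sigma_n$ is eventually
comparable to the nondecreasing sequence $M_n$, so $\sigma_n\to\infty$ in both cases.

Choose $r_n\to\infty$ so slowly that $r_n/n\to0$ and $\sigma_{r_n}/\sigma_n\to0$. By \eqref{three} and $\gamma(r)\to0$,
Lemma \ref{lem:affine} applies to $F_n:=V/\sigma_n^2$ and $\sB_\infty$. The polynomial that it provides satisfies
$\widehat P(t)=t^m$ for $t>0$, and $\widehat P(0)=\lim\sigma_{r_n}^2/\sigma_n^2=0$. Hence $m\ge1$.
\end{proof}

\subsection{A moment inequality}

\begin{proposition}\label{pr:moment}
Suppose that $\zeta$ is $\rho$-mixing, $\sup_n\sigma_n=\infty$, and $\E|\zeta_0|^p<\infty$, where $2<p<2+2/d$. Then
$\|S_n\|_p=O(\sigma_n)$ as $n\to\infty$.
\end{proposition}

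For $d=1$, this is proved by comparing the moments of $S_{2n}$ and $S_n$ \cite{Ibragimov}. In general, the sum over a cube of
side $2n$ has $2^d$ pieces, while its variance is only about $2^m\sigma_n^2$. When $m<d$, we have to show that a
similar cancellation takes place in $L^p$. We do so by applying Lemma \ref{lem:affine} to truncated $p$th moments.

\begin{proof}
For $H\ge1$, let $w_H(x):=\min(|x|,H)^{p-2}$ and
\[
 \Psi_H(x):=x^2\int_0^1(1-s)\,w_H(sx)\,\d s,\qquad\text{so that }\Psi_H''=w_H .
\]
The function $\Psi_H$ is even, increases on $[0,\infty)$, and satisfies
\begin{equation}\label{Psi}
 p^{-2}x^2w_H(x)\le\Psi_H(x)\le x^2w_H(x),\qquad \Psi_H(tx)\le t^p\Psi_H(x)\quad(t\ge1).
\end{equation}
In particular, $\Psi_H(x_1+\cdots+x_l)\le l^p\sum_j\Psi_H(x_j)$. Also $\Psi_H(x)\uparrow|x|^p/(p(p-1))$ as $H\to\infty$. Put
\[
 G_H(a):=\E\Psi_H(S[a]),\qquad g_H(n):=\E\Psi_H(S_n),\qquad G_H^*(n):=\max_{a\in\{0,\ldots,n\}^d}G_H(a).
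\]
Then $G_H^*(Kn)\le K^{d(p+1)}G_H^*(n)$. No constant below depends on $H$. Let $m\ge1$ be given by Lemma \ref{lem:growth}.
Since $m<mp/2<m+1$, we can fix $\kappa$ and $\lambda$ with
\[
 2^m<\kappa<2^{mp/2}<\lambda<2^{m+1}.
\]

\medskip\noindent{\bf Step 1.} \emph{If $k,l,a_1,\ldots,a_d\in\{1,\ldots,N\}$ and $0<\varepsilon<1$, then}
\begin{equation}\label{G2}
 |\Delta^i_k\Delta^i_lG_H(a)|\le C\varepsilon\,G_H^*(N)+C\varepsilon^{-p}\big(M_N^p+\rho(a_i)\,G_H^*(N)\big).
\end{equation}

Use \eqref{three} with $\Psi=\Psi_H$, and let $R:=|Y_1|+|Y_2|+|Y_3|$. The expression in brackets has modulus at most
$|Y_1Y_3|w_H(R)$. If $\min(|Y_1|,|Y_3|)\le\varepsilon R$, then \eqref{Psi} bounds this by
$p^2\varepsilon\Psi_H(R)\le C\varepsilon\sum_j\Psi_H(Y_j)$. Otherwise it is at most
$p^2\Psi_H(R)\le p^2\varepsilon^{-p}\sqrt{\Psi_H(Y_1)\Psi_H(Y_3)}$. By the definition of $\rho$,
\[
 \E\sqrt{\Psi_H(Y_1)\Psi_H(Y_3)}\le\E\sqrt{\Psi_H(Y_1)}\ \E\sqrt{\Psi_H(Y_3)}+\rho(a_i)\,G_H^*(N).
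\]
Finally, $\E\sqrt{\Psi_H(Y_j)}\le\E|Y_j|^{p/2}\le M_N^{p/2}$, because $p\le4$. This proves \eqref{G2}.

\medskip\noindent{\bf Step 2.} \emph{Suppose that $M_n^p/G_H^*(n)\to0$ along a sequence $n\to\infty$, where $H=H(n)$.
Then there is a nonzero $P$ of the form \eqref{P} such that, along a subsequence,}
\[
 g_H(jn)/G_H^*(n)\to\widehat P(j)\qquad\text{for }j=1,2,4 .
\]

Let $a=a(n)$ attain the maximum in $G_H^*(n)$. We may assume that $a(n)/n$ converges. By \eqref{G2}, in which $\varepsilon$ is
arbitrary, $F_n:=G_H/G_H^*(n)$ satisfies \eqref{second} for $\sB_\infty$. So Lemma \ref{lem:affine} provides $P$. To see
that $P\ne0$, write $(0,a_i]=(-n,a_i]\setminus(-n,0]$ in each coordinate. This gives
\[
 1=F_n(a)\le2^{dp}\sum_{v\in\{0,1\}^d}F_n(n+v_1a_1,\ldots,n+v_da_d).
\]
The limit of the right side is at most $2^{d(p+1)}\widehat P(2)$, which must therefore be positive.

\medskip\noindent{\bf Step 3.} \emph{There are $C$ and $n_0$ such that, for all $n\ge n_0$ and $H\ge1$,}
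\begin{align}
 g_H(4n)-(\kappa+\lambda)g_H(2n)+\kappa\lambda g_H(n)&\ge-CM_n^p,\label{rec}\\
 G_H^*(n)&\le C\big(g_H(n)+M_n^p\big).\label{max}
\end{align}

If no $C$ and $n_0$ work in \eqref{rec}, then there is a sequence $n\to\infty$, with $H=H(n)$, along which the left side
divided by $M_n^p$ tends to $-\infty$. The left side is at least a negative constant times $G_H^*(n)$, so Step 2 applies.
It gives
\[
 \widehat P(4)-(\kappa+\lambda)\widehat P(2)+\kappa\lambda\widehat P(1)=\sum_Ac_A(2^{|A|}-\kappa)(2^{|A|}-\lambda)\le0 .
\]
This is impossible, because $P\ne0$ and $[\kappa,\lambda]$ contains no integer power of $2$. Similarly, if no $C$ and $n_0$
work in \eqref{max}, then Step 2 applies and gives $\widehat P(1)=0$, which is again impossible.

\medskip\noindent{\bf Step 4.} \emph{Conclusion.}

By Lemma \ref{lem:growth}, we may enlarge $n_0$ so that $M_n\le C\sigma_n$ for $n\ge n_0$. Put
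\[
 n_j:=2^jn_0,\qquad s_j:=\sigma_{n_j}^p,\qquad D_j:=g_H(n_{j+1})-\kappa g_H(n_j).
\]
By \eqref{RV}, $s_{j+1}/s_j\to2^{mp/2}\in(\kappa,\lambda)$. Therefore, for all $j\ge0$,
\begin{equation}\label{geom}
 \sum_{l\ge0}\lambda^{-l}s_{j+l}\le Cs_j\qquad\text{and}\qquad\sum_{l=0}^j\kappa^{j-l}s_l\le Cs_j .
\end{equation}
Inequality \eqref{rec} says that $D_j\le\lambda^{-1}D_{j+1}+Cs_j$. Iterate it $N$ times and use \eqref{geom} to get
$D_j\le\lambda^{-N}D_{j+N}+Cs_j$, with $C$ independent of $N$. For fixed $H$ and $j$, \eqref{Psi} and $\lambda>2^m$ give
\[
 \lambda^{-N}D_{j+N}\le\lambda^{-N}H^{p-2}\sigma^2_{n_{j+N+1}}\to0\qquad\text{as }N\to\infty .
\]
Hence $g_H(n_{j+1})\le\kappa g_H(n_j)+Cs_j$, where $C$ does not depend on $H$ or $j$. Since
$g_H(n_0)\le\E|S_{n_0}|^p<\infty$, the second bound in \eqref{geom} gives $g_H(n_j)\le Cs_j$. By \eqref{max},
$G_H^*(n_j)\le Cs_j$.

Given $n\ge n_0$, choose $j$ with $n\le n_j<2n$. Then $g_H(n)\le G_H^*(n_j)\le CM_{2n}^p\le C\sigma_n^p$. Let $H\to\infty$ and
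use monotone convergence.
\end{proof}

\subsection{Proof of Theorem \ref{th:mix}}

\begin{proof}[Proof of Theorem \ref{th:mix}]
(i) If $S_n/\sigma_n\xrightarrow{\rm d}{\rm N}(0,1)$, then the second moments converge as well, and so {\bf(UI)} holds.
Conversely, assume {\bf(UI)}. Strong mixing gives {\bf(AI)}, and Lemma \ref{lem:growth} gives \eqref{RV} with $m\ge1$.
Theorem \ref{th:CLT} applies.

(ii) The first assertion is contained in Lemma \ref{lem:growth}. For the second, apply Proposition \ref{pr:moment} with
$2<p<2+\min(\delta,2/d)$ to obtain {\bf(UI)}. Since $\zeta$ is strongly mixing and $\sigma_n\to\infty$, part (i) finishes the proof.
\end{proof}

\begin{remark}\label{rem:end}
The proof shows that both central limit theorems in Theorem \ref{th:mix} hold in the joint form of
Theorem \ref{th:CLT}(ii). Every exponent is attained by a bounded, finitely dependent field. Indeed, start from i.i.d.\ symmetric signs
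on $\Z^d$ and take one discrete difference in each of the last $d-m$ coordinates. The resulting field has
$\sigma_n^2=2^{d-m}n^m$. For $m=0$, $S_n$ is a sum of $2^d$ independent signs for every $n$. So the assumption that $\sigma_n$ is
unbounded cannot be dropped from Theorem \ref{th:mix}.
\end{remark}

\end{document}
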